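# Solomon's relations for Welschinger invariants from one Euler number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three WDVV-type relations for counts of real rational curves in real symplectic four-manifolds, announced by Solomon and proved by Chen. After blowing up the point constraints, all three become cases of one identity for a class with $c_1=3$. We prove that identity by computing an Euler number on the universal curve in two ways.

## 1. Introduction

### 1.1 The counts

Let $(X,\omega,\phi)$ be a closed connected symplectic four-manifold with an anti-symplectic involution, and let $L$ be a component of the fixed locus $X^\phi$. Write $H_2(X)$ for integral homology modulo torsion, and $H^2(X)^-$ for the classes with $\phi^*H=-H$. By linearity we may take these classes to be rational. Put
$$\ell(B)=c_1(B)-1,\qquad \mathfrak dB=B-\phi_*B .$$
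Let $N^X_B$ be the genus $0$ Gromov–Witten invariant with $\ell(B)$ point insertions.

Let $J$ be a generic tame almost complex structure with $\phi^*J=-J$. A *real curve* $C$ is a simple $J$-sphere that is equivariant for the standard conjugation of $\mathbb P^1$ and whose real circle $\mathbb RC$ maps to $L$. This circle cuts the domain into two *halves* $C^\pm$.

Fix a function $q:H_1(L;\mathbb Z/2)\to\mathbb Z/4$ with $q(b+b')=q(b)+q(b')+2\,b\cdot b'$. Such functions correspond to $\mathrm{Pin}^-$ structures on $L$ [KT]. For an immersed loop $\gamma$ in $L$ put
$$\mu(\gamma)=q([\gamma])+2\,\#\{\text{double points of a generic perturbation of }\gamma\}\in\mathbb Z/4 .$$
This is a regular homotopy invariant. If $\gamma$ is obtained by resolving one crossing of $\gamma_1$ with $\gamma_2$, then
$$\mu(\gamma)=\mu(\gamma_1)+\mu(\gamma_2)+2. \tag{1}$$

For $k=\ell(B)-2l\ge0$, let $N_{B,l}$ count the real curves of class $B$ through $k$ generic points of $L$ and $l$ generic conjugate pairs, with the signs
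$$s(C)=i^{\,k+1-\mu(\mathbb RC)}=(-1)^{l+1}\,i^{\,B^2-q([\mathbb RC])}\,\mathrm w(C). \tag{2}$$
Here $\mathrm w(C)=(-1)^{\#\text{isolated real nodes}}$ is Welschinger's sign, and the second equality follows from the adjunction formula. Put $N_{B,l}=0$ if $k<0$ or $l<0$.

We quote two facts about these numbers.

* They do not depend on $J$ or on the points ([We], [So1, Theorem 1.3]).
* They are Solomon's $\mathrm{Pin}^-$ counts, denoted $N^{\phi;\mathfrak p}_{B,l}(L)$ in [Ch]. This is the comparison of Solomon's and Welschinger's signs ([So1, Theorem 1.8], made exact in [CZ1, Theorem 12.1]). I have written the sign with a $\mathbb Z/4$-valued function, as in [FK]. Conventions for it differ by $q\mapsto -q$, which is harmless because we allow every $q$.

The comparison serves only to match our numbers with Chen's and plays no part in the proof. Under it, her theorem is equivalent to relations for Welschinger's own signs [Ch, §1.1]. Remark 9 derives those as well, which also checks the normalization in (2).

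### 1.2 The theorem

Below, $\sum_{\mathbb C}$ runs over nonzero $B_0,B'$ with $B_0+\mathfrak dB'=B$. The sum $\sum_{\mathbb R,j}$ runs over nonzero $B_1,B_2$ with $B_1+B_2=B$ and over $l_1,l_2\ge0$ with $l_1+l_2=j$. Abbreviate
$$\ell'=\ell(B'),\qquad k_1=\ell(B_1)-2l_1,\qquad c=2^{\ell'}(B_0\cdot B')\,H_1(B')\,N^X_{B'}N_{B_0,l-1-\ell'} .$$
A binomial coefficient $\binom nj$ is zero unless $0\le j\le n$.

**Theorem 1.** *Let $H_1,H_2,H_3\in H^2(X)^-$, $B\in H_2(X)$ and $k=\ell(B)-2l$.*

*(i) If $k,l\ge1$, then*
$$\begin{aligned}(H_1\cdot H_2)N_{B,l}={}&-\delta_{k,1}2^{l-3}H_1(B)H_2(B)\sum_{\mathfrak dB'=B}N^X_{B'}-\sum\nolimits_{\mathbb C}\binom{l-1}{\ell'}H_2(B')\,c\\&+\sum\nolimits_{\mathbb R,l-1}\binom{l-1}{l_1}H_1(B_1)\left[H_2(B_2)\binom{k-1}{k_1-1}-H_2(B_1)\binom{k-1}{k_1}\right]N_{B_1,l_1}N_{B_2,l_2}.\end{aligned}$$

*(ii) If $l\ge2$, then*
$$\begin{aligned}(H_1\cdot H_2)N_{B,l}={}&\sum\nolimits_{\mathbb C}\left[\tfrac12H_2(B_0)\binom{l-2}{\ell'-1}-H_2(B')\binom{l-2}{\ell'}\right]c\\&+\sum\nolimits_{\mathbb R,l-2}\binom{l-2}{l_1}H_2(B_1)\left[H_1(B_2)\binom{k}{k_1-1}-H_1(B_1)\binom{k}{k_1}\right]N_{B_1,l_1}N_{B_2,l_2+1}.\end{aligned}$$

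*(iii) If $l\ge1$, then*
$$\begin{aligned}&\big[(H_1\cdot H_2)H_3(B)-(H_1\cdot H_3)H_2(B)\big]N_{B,l}=\sum\nolimits_{\mathbb C}\binom{l-1}{\ell'}\big[H_2(B_0)H_3(B')-H_3(B_0)H_2(B')\big]c\\&\qquad+\sum\nolimits_{\mathbb R,l-1}\binom{l-1}{l_1}\binom k{k_1}H_1(B_1)\big[H_3(B_1)H_2(B_2)-H_2(B_1)H_3(B_2)\big]N_{B_1,l_1}N_{B_2,l_2}.\end{aligned}$$

With $H_1\cdot H_2=1$ and $H_1\cdot H_3=0$, this is [Ch, Theorem 1.1].

### 1.3 Previous work

Solomon announced relations of this type in 2007 [So2], and Horev and Solomon applied them to blowups of the plane [HS]. Georgieva and Zinger proved a real WDVV relation without real point constraints, under orientability hypotheses [GZ].

Chen [Ch] proved Theorem 1. She constructs bordisms in two real Deligne–Mumford spaces and lifts them to moduli spaces of perturbed maps, cut along the walls where orientability fails. She then computes the boundary signs from orientations of determinant lines. Zinger [Zi] relates these relations to real topological recursion relations. Open WDVV equations for invariants defined by bounding cochains in Fukaya $A_\infty$ algebras are proved in [ST], [HH] and [Ko]. Chen's is the only proof of Theorem 1 in full generality that I know.

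### 1.4 What is new

The new contributions are the reduction of Theorem 1 to the single identity below, and a direct proof of that identity.

Let $(Y,\omega,\phi,L,q)$ be as in §1.1. For a class $A$ with $c_1(A)=1,2,3$, write $n_A$ for $N_{A,0},N_{A,0},N_{A,1}$ respectively. These count real curves through no point, one real point and one conjugate pair. Signs $s$ of curves in $Y$ always refer to these counts, so $k=0,1,0$ in (2).

**Theorem 2.** *Let $c_1(A)=3$, and let $G,H\in H^2(Y)^-$ with $H(A)=0$. Then*
$$(G\cdot H)\,n_A=-\sum_{c_1(\varepsilon)=1}G(\varepsilon)H(\varepsilon)\Big[n_\varepsilon\,n_{A-\varepsilon}+\big((A-\mathfrak d\varepsilon)\cdot\varepsilon\big)N^Y_\varepsilon\,n_{A-\mathfrak d\varepsilon}\Big].$$

The real curves of class $A$ form a two-parameter family that covers $Y$ with degree $n_A$. The left side is therefore the Euler number of a sum of two line bundles on the universal curve. Since $H(A)=0$, the second bundle is trivial away from the rigid components of reducible curves. The Euler number localizes there, and this gives the right side.

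The proof needs no Deligne–Mumford spaces, bordisms, inhomogeneous perturbations or determinant lines. Orientations enter through two calculations with plane curves, Lemmas 4 and 5. No lemma of [Ch] is used.

The complex prototype of the argument is the rational fibration method of Caporaso and Harris [CH]. Trading point constraints for blowups is standard [GP]. Lemma 4 is a form of Welschinger's cusp-crossing argument [We].

Sections 2–6 prove Theorem 2, and Section 7 deduces Theorem 1.

## 2. Standard facts about $J$-spheres

Call a simple $J$-sphere in $Y$, real or not, *rigid* if it has $c_1=1$ and area at most $\omega(A)$. Let $Z\subset Y$ be the union of the rigid curves.

**(F1) Transversality** ([MS, Chapters 3, 6], [We, §§1–2]). For generic $J$, configurations of distinct simple spheres with incidence, tangency or critical point conditions are cut out transversally. For real configurations this refers to the equivariant problem. Counting dimensions gives the following.

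* Every simple sphere has $c_1\ge1$. The rigid curves are immersed and finite in number, and $Z$ has only transverse double points.
* Real curves with $c_1=2$ form a $1$-manifold. All but countably many are immersed and transverse to every rigid curve.
* Real curves with $c_1=3$ form a surface in which the immersed ones are dense. All but countably many of the others have exactly one critical point, which is simple and real.

**(F2) Automatic transversality** ([HLS], [IS]). A real-linear Cauchy–Riemann operator on a line bundle of degree $d\ge-1$ over $\mathbb P^1$ is onto. A nonzero element of its kernel has $d$ zeros, counted with positive multiplicities, and its derivative at a zero is complex linear. For $d\ge0$ the kernel evaluates onto every fibre. We use three consequences.

* These statements apply to deformations of an immersed sphere, whose normal bundle has degree $c_1-2$.
* Each rigid curve contributes $+1$ to $N^Y$.
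* If $u$ has $c_1=3$ and one simple critical point, its linearized operator $D_u$ is an extension of operators of degrees $3$ and $0$. Hence $\ker D_u$ evaluates onto $T_{u(z)}Y$ at every $z$.

**(F3) Positivity of intersections and adjunction** [MS, §2.6]. Distinct irreducible $J$-curves have positive local intersection numbers. A simple sphere with $[C]^2=c_1(C)-2$ is embedded.

**(F4) Compactness and gluing** ([MS, Chapters 5, 10], [Pa, Appendix B]; see [FOOO] for nodes on $L$). Stable maps in a fixed class form a compact space. Suppose a real stable map has no automorphisms and its linearized operator is onto. Then it has a neighbourhood homeomorphic to the product of a neighbourhood in its stratum with a space of small gluing parameters. There is one real parameter for each node joining two real components, and one complex parameter for each conjugate pair of nodes. Over this neighbourhood the universal curve is the union of necks $\{zz'=t\}$ and a product family. The maps vary continuously, and in $C^\infty$ away from the nodes.

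**Thickenings.** Call a nodal curve *transverse* if its components are immersed and the two branches at each node are transverse. Such a map extends to a local diffeomorphism $V\to Y$, where $V$ is the plumbing of the normal disc bundles. This can be done equivariantly, and nearby maps lift to $V$. In $V$ each component is an embedded sphere of square $c_1-2$. The whole curve therefore also has square $c_1-2$, so nearby irreducible curves are embedded in $V$.

## 3. The family

**Lemma 3.** *Let $u$ be a Gromov limit of simple spheres with $c_1\in\{2,3\}$ and area at most $\omega(A)$. Then every component of $u$ is nonconstant and simple. Two rigid components are transverse at any node joining them.*

*Proof.* A multiply covered component must cover a rigid curve. A constant component must meet three rigid components, and two of these lie on the same branch of $Z$. Two rigid components that are not transverse at a node also lie on the same branch.

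So if the lemma fails, $u$ factors on some connected subcurve through the domain of a rigid curve $E$, with degree $d\ge2$. Take this subcurve maximal. The rest of $u$ is empty, or is one rigid component attached transversally. The corresponding part of an approximating sphere lifts to the thickening of $E$, where its intersection number with $E$ is at most $1-d<0$. This contradicts (F3). ∎

Let $M$ be the Gromov closure of the set of real curves of class $A$. By Lemma 3, its reducible members are of two kinds:

* curves $E\cup F$, with both components real, $E$ rigid and $c_1(F)=2$;
* finitely many transverse *chains* $E\cup D\cup E'$ of rigid curves, where the middle component $D$ is real and the involution preserves or exchanges the ends.

Call $E$ in the first case, and $E,E'$ in the second, the *tails*. A tail is *real* if the involution of the domain preserves it. A non-real tail may still map onto a $\phi$-invariant curve.

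Gluing applies to every real stable map of these two kinds. For $E\cup F$, surjectivity is part of (F1). For a chain, each component is regular by (F2), and vector fields tangent to the components span $TY$ at the nodes. Hence all these maps lie in $M$, and $M$ is a closed topological surface.

Let $S\to M$ be the universal curve and $f:S\to Y$ the evaluation map. The union of the tails is closed in $S$ and contains all the nodes. Thus
$$P=S\setminus(\text{real points}\cup\text{tails})$$
is a topological four-manifold. Here and below, a real point of $S$ is a fixed point of the involution of the domain.

## 4. Orientation

Let $C\in M$ be irreducible and immersed. By (F2), a nonzero $\xi\in T_CM$ is a normal field with exactly one zero. This zero is simple, and by symmetry it is real. So evaluation at an interior point of a half $C^+$ is an isomorphism from $T_CM$ to a complex normal line. It defines an orientation $o(C^+)$ of $T_CM$, and $o(C^-)=-o(C^+)$.

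For a basis $\xi_1,\xi_2$, the ratio $\xi_2/\xi_1:C\to\mathbb P^1$ takes each value in $\mathbb{RP}^1$ exactly once. It does so at a real point, where its differential is complex linear and nonzero. Therefore
$$(\xi_1,\xi_2)\text{ is positive for }o(C^+)\iff \xi_2/\xi_1\text{ increases along }\partial C^+ . \tag{3}$$
Put $\mathfrak o(C^+)=s(C)\,o(C^+)$.

**Lemma 4.** *Near an irreducible curve with exactly one critical point, which is simple, $\mathfrak o(C^+)$ extends to an orientation of $M$.*

*Proof.* Parametrize the nearby curves smoothly as $u_m$, where $m=(m_1,m_2)$ and $u_0'(0)=0$. Put $\xi_j=\partial u_m/\partial m_j$. Along the real circle consider
$$v_m=\big(\det(u_m',\xi_1),\ \det(u_m',\xi_2)\big),$$
which is defined up to sign. If $u_m$ is immersed, then by (3) the loop $[v_m]$ in $\mathbb{RP}^1$ has degree $\pm1$, and this degree is the sign of $(\xi_1,\xi_2)$ for $o(C^+)$.

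By (F2), the vectors $u_0',\xi_1,\xi_2$ span $TL$ at each real point. So $v_0$ vanishes only at $0$, and near that point $v_m=\Lambda u_m'$ with $\Lambda$ a continuous invertible matrix.

Now compare two immersed curves near $u_0$. Suppose their velocity vectors differ by $j$ full turns near $0$. Then the degrees of their loops $[v_m]$ differ by $\pm2j$, so $|j|\le1$. Up to regular homotopy, their real circles differ by $|j|$ kinks. Hence $o$ changes sign exactly when $s$ does. ∎

**Lemma 5.** *Let $E\cup F\in M$ be transverse. The nearby reducible curves form an arc, parametrized by the position of the node on $\mathbb RE$.*

*(a) Let $C^+$ be the half near a given half $E^+$. From both sides, $\mathfrak o(C^+)$ induces the same boundary orientation on the arc, namely $s(E)s(F)$ times that of $\partial E^+$.*

*(b) Let $C^+$ instead be the half near a given half $F^+$. Then $\mathfrak o(C^+)$ extends across the arc.*

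*Proof.* Work in the thickening, where $[C]^2=1$, $[C]\cdot E=0$ and $F^2=0$. Choose coordinates $(\alpha,\beta)$ on its real locus near the node. Take $\mathbb RE$ to be the $\alpha$-axis, oriented as $\partial E^+$, and $\mathbb RF$ to be the $\beta$-axis. A nearby $C\in M$ passes through unique points $(x,1)$ and $(1,t)$ with $x,t$ small.

Two curves with the same $(x,t)$ meet twice, so they share a component. Both then contain $E$, and their other components meet, so these coincide too. By invariance of domain, $(x,t)$ is a chart on $M$.

Since $[C]\cdot E=0$, the reducible curves are those with $t=0$. Their non-rigid components are pairwise disjoint, so the position of the node increases with $x$.

Reflecting $\beta$ exchanges the two sides of the arc, so for (a) we may assume $t>0$. Then $C$ is embedded and disjoint from $E$. Hence $\partial C^+$ passes through the neck along an arc $\gamma$ that starts downwards at $(x,1)$ and ends rightwards at $(1,t)$.

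No nonzero element of $T_CM$ vanishes at both ends of $\gamma$, so $(x,t)$ are smooth coordinates at $C$. Let $\xi_x,\xi_t$ be the coordinate fields.

* The field $\xi_x$ vanishes only at $(1,t)$. At $(x,1)$ it equals $\partial_\alpha$, which points to the left of $\gamma$.
* The field $\xi_t$ vanishes only at $(x,1)$. At $(1,t)$ it equals $\partial_\beta$, which also points to the left of $\gamma$.

So $\xi_t/\xi_x$ runs from $0$ to $+\infty$ along $\gamma$. By (3), $o(C^+)=dx\wedge dt$, whose boundary orientation is $dx$. By (1) and (2),
$$s(C)=i^{-1-\mu(\mathbb RE)-\mu(\mathbb RF)}=s(E)s(F).$$
This proves (a).

The loop $\partial C^+$ runs down the $\beta$-axis for $t>0$ and up it for $t<0$. So a fixed half of $F$ is joined to $E^+$ on one side of the arc and to $E^-$ on the other. By (a), the two sides then induce opposite boundary orientations. This proves (b). ∎

**Corollary 6.** *The manifold $P$ has an orientation for which $f$ is a local diffeomorphism of sign $s(C)$ at every point $(C,z)$ with $C$ irreducible and immersed.*

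*Proof.* At such a point take the product of $\mathfrak o(C^+)$, where $z\in C^+$, with the complex orientation of the fibre. By Lemmas 4 and 5(b), this orientation extends over all but countably many fibres. A countable set does not locally disconnect the surface $M$, so it extends everywhere. ∎

## 5. A nowhere vanishing section

An anti-invariant rational class restricts to zero on $Y^\phi$. It therefore lifts to an anti-invariant class in $H^2(Y,Y^\phi;\mathbb Q)$. After scaling $H$, we obtain a Hermitian line bundle $\mathcal L$ with $c_1(\mathcal L)=H$ and a unit section $e$ near $Y^\phi$ whose relative Chern class is anti-invariant. For every real curve $C$, this gives
$$\langle c_1(\mathcal L,e),C^+\rangle=\langle c_1(\mathcal L,e),C^-\rangle=\tfrac12H(C). \tag{4}$$

On the thickening of a rigid curve $E$ we have $E^2=-1$, so $c_1(\mathcal L)$ is dual there to $-H(E)\,E$. Thus $\mathcal L$ has a unit section $\nu_E$ on the complement of $E$ in the thickening, with winding number $-H(E)$ around $E$.

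From now on we omit $f^*$ from the notation for bundles and sections.

**Lemma 7.** *Over $S'=S\setminus(\text{real nodes}\cup\text{non-real tails})$, the bundle $\mathcal L$ has a continuous unit section $\sigma$ that equals $e$ at real points and equals $\nu_E$ near each non-real tail $E$.*

*Proof.* We first construct $\sigma$ near one fibre of $S\to M$. Set $\sigma=e$ at real points.

Near a non-real tail $E$, including its neck, set $\sigma=\nu_E$. This makes sense because the other nearby curves are irreducible and have $[C]\cdot E=0$ in the thickening, so they miss $E$.

On the neck $\{zz'=t\}$, $t\in\mathbb R$, of a real tail, set
$$\sigma=(z/\bar z)^m e=(\bar z'/z')^m e .$$
This is continuous off the node and equals $e$ at real points. Changing $m$ by one changes the obstruction to extending $\sigma$ over either half of the tail by the same amount, $\pm1$. By (4), one value of $m$ makes both obstructions vanish. Use this value and extend $\sigma$ over the tail.

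What remains is one connected piece in each half of the unique component that is not a tail. The obstruction on such a piece can be computed on a half of a nearby irreducible curve. There it equals $\frac12H(A)=0$. Since the family is a product away from the necks, we obtain $\sigma$ near the whole fibre.

Now we patch. On an irreducible fibre, the ratio of two local solutions is $\exp(i\psi)$ for a unique real function $\psi$ vanishing on the real circle. This function extends continuously to the reducible fibres of $S'$. Indeed, each point of $S'$ can be joined to a real point by a path in its fibre that avoids the nodes, and such a path moves to nearby fibres.

We may therefore average the logarithms using a partition of unity on $M$. Choose it so that only one local solution is used near each chain. ∎

## 6. Proof of Theorem 2

**Step 1: the Euler number.** As in Section 5, after scaling $G$ there is a line bundle with first Chern class $G$ and a generic section $\rho$ that does not vanish on $Y^\phi$. The surface $\Sigma=\rho^{-1}(0)$ meets $Z$ transversally, away from its double points. Let $\epsilon_y=\pm1$ be the intersection sign at $y\in\Sigma\cap Z$. For each rigid curve $E$,
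$$\sum_{y\in\Sigma\cap E}\epsilon_y=G(E).$$

Let $\lambda$ be a generic section of $\mathcal L$. The zeros of $(\rho,\lambda)$ are generic points of $Y$, and their algebraic number is $G\cdot H$. By Corollary 6, the pullback of $(\rho,\lambda)$ to $P$ has finitely many zeros, with algebraic number $(G\cdot H)\,n_A$. This number is a relative Euler number, so it is unchanged by homotopies whose zeros stay in a compact subset of $P$.

**Step 2: localization.** The set $R=f^{-1}(\Sigma)$ is compact and contains no real points. Let $T=R\setminus P$ be its intersection with the tails, and let $T_y$ be the part of $T$ over $y\in\Sigma\cap E$.

The set $T_y$ has one point for each tail that maps onto $E$. The non-real tails give finitely many isolated points. The real tails form a closed $1$-manifold $W$, given locally by the vanishing of one gluing parameter. It is empty unless $E$ is a real curve.

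Near $T_y$, the section $\rho$ is a coordinate on the fibres of $S\to M$, with orientation sign $\epsilon_y$. So $R\to M$ is a local homeomorphism there. Let $U_y\subset R$ be a small compact neighbourhood of $T_y$, made of discs around the isolated points and bands around $W$. Orient $U_y\setminus T_y$ by $\mathfrak o$, as in Corollary 6.

Choose $\kappa:S\to[0,1]$ equal to $1$ near $T$ and equal to $0$ on $R\setminus\bigcup_y\operatorname{int}U_y$. On $P$ put
$$\sigma'=\kappa\lambda+(1-\kappa)\sigma .$$
The linear homotopy from $(\rho,\lambda)$ to $(\rho,\sigma')$ keeps its zeros in $R$. It keeps them away from $T$, since $\lambda\ne0$ there. Therefore
$$(G\cdot H)\,n_A=\sum_y\epsilon_y\cdot\#\{\text{zeros of }\sigma'\text{ on }U_y\setminus T_y\}, \tag{5}$$
where zeros are counted algebraically. Fix $y\in\Sigma\cap E$.

**Step 3: a disc.** Suppose the centre of the disc lies on the non-real tail $E$ of a chain $E\cup D\cup\bar E$.

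In the thickening, two distinct nearby members of $M$ meet only once. So they cannot both pass through a non-real point and its conjugate. Hence $f$ maps the disc injectively into $\Sigma$, onto a normal disc of $E$. By the definition of $o$, this map takes $o$ to the complex normal orientation.

On the punctured disc $s(C)=s(D)$, because $\mathbb RC$ is $C^1$-close to $\mathbb RD$. On its boundary $\sigma'=\nu_E$. So the disc contributes
$$-H(E)\,s(D). \tag{6}$$

**Step 4: the bands.** Let $E^+$ be the half containing $y$. Identify it with the unit disc so that $y=0$, and trivialize $\mathcal L$ over it. Let $\theta:W\to\partial E^+$ be the position of the node.

Cut the bands along $W$. The result is an oriented surface whose new boundary $\widetilde W$ is a double cover of $W$. The function $\sigma'/\sigma$ equals $1$ on the old boundary and $\lambda(y)/\sigma$ on $\widetilde W$. So the bands contribute minus the winding number of $\sigma(C,0)$ along $\widetilde W$.

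Slide the point $0\in E^+$ along the radius to $-\theta(C)$. This path avoids the node, so it gives a homotopy from $\sigma(C,0)$ to $e(-\theta(C))$. By (4), $e$ has winding number $\frac12H(E)$ along $\partial E^+$. The contribution is thus $-\frac12H(E)\deg(\theta|_{\widetilde W})$.

Choose $x_0\in\mathbb RE$ away from the double points of $Z$ and from the countably many exceptional curves with $c_1=2$ in (F1). Then $\theta^{-1}(x_0)$ consists of transverse curves $E\cup F_j$, where the $F_j$ are the real curves of class $A-[E]$ whose real circles pass through $x_0$. By Lemma 5(a), the degree is $2s(E)\sum_js(F_j)$. So the bands contribute
$$-H(E)\,s(E)\sum_js(F_j). \tag{7}$$

**Step 5: adding up.** Both (6) and (7) vanish if $H(E)=0$, so assume $H(E)\ne0$. Let $D$ run over the real curves of class $A-\mathfrak d[E]$. None of them is $E$, since otherwise $A=3[E]$ and $H(E)=0$. Write
$$D\cdot E=r_D+r'_D,$$
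where $r_D$ counts intersections at real points of the domain of $D$, and $r_D'$ counts the others.

Each of the $r_D'$ points determines one chain with middle component $D$ and a chosen non-real tail mapping onto $E$. Thus the discs contribute $-H(E)\sum_Dr_D'\,s(D)$ in total.

Since $Z$ has no triple points, $r_D=0$ unless $E$ is a real curve. In that case $r_D=\#(\mathbb RD\cap\mathbb RE)$, and we claim that
$$n_{A-[E]}=\sum_js(F_j)-s(E)\sum_Dr_D\,s(D). \tag{8}$$

Compute $n_{A-[E]}$ at a point $x\in L$ that tends to $x_0$ along a short transversal to $\mathbb RE$. By Lemma 3 and the choice of $x_0$, each limit of curves through $x$ is either some $F_j$, or a transverse curve $E\cup D$ joined at one of the $r_D$ points.

Near each such limit, the real stable maps form an interval, by (F2) and (F4). They are pairwise disjoint in the thickening, because their square is $0$. Their crossing points with the transversal therefore cover a neighbourhood of $x_0$ exactly once. So each limit accounts for exactly one curve through $x$. Its sign is $s(F_j)$ in the first case. In the second case (1) gives the sign
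$$i^{-\mu(\mathbb RE)-\mu(\mathbb RD)}=-s(E)s(D).$$
This proves (8).

Put $s(E)=0$ if $E$ is not a real curve. By (6), (7) and (8), the number of zeros on $U_y\setminus T_y$ is
$$-H(E)\Big[s(E)\,n_{A-[E]}+\sum_D(D\cdot E)\,s(D)\Big].$$
Insert this in (5). Summing over $y\in\Sigma\cap E$ gives the factor $G(E)$. There are $N^Y_\varepsilon$ rigid curves $E$ of class $\varepsilon$, and their signs $s(E)$ sum to $n_\varepsilon$. This proves Theorem 2. ∎

## 7. Proof of Theorem 1

If $k<0$, all terms vanish. So assume $k\ge0$ and $l\ge1$.

### 7.1 Blowing up

Let $\mathbf p$ consist of $k$ points of $L$ and $l-1$ conjugate pairs. Take $J$ standard on small equivariant Darboux balls around these points, and generic elsewhere. Let $Y$ be the blowup of $X$ at $\mathbf p$, with exceptional spheres $E_p$. Both $\phi$ and $J$ lift to $Y$, and $J$ is tamed by a real symplectic form there.

The $E_p$ are disjoint embedded rigid spheres. Every other simple sphere leaves the balls, so (F1) can be achieved by perturbing $J$ outside them.

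Extend $q$ to the blowup of $L$ by setting $q([\mathbb RE_p])=-1$ for each real $p$. Then $n_{E_p}=-1$. Replacing a real point constraint by a blowup lowers both $k$ and $\mu$ by one, so it preserves the sign (2).

A simple sphere other than an $E_p$ has class $B'-\sum m_pE_p$, where $B'\neq0$ and $m_p\ge0$ is the multiplicity of its projection at $p$. For $I\subset\mathbf p$ write $E_I=\sum_{p\in I}E_p$. Proper transform identifies each real or complex count in the class $B'-E_I$ with the count in $X$ in the class $B'$, with the points of $I$ as additional constraints. The dimension counts of (F1) exclude any extra passage through $\mathbf p$. In particular, $A=B-E_{\mathbf p}$ has $c_1(A)=3$ and $n_A=N_{B,l}$.

**Proposition 8.** *Let $K\in H^2(X)^-$. Choose rational weights $a_p=a_{\bar p}$, $p\in\mathbf p$, with sum $K(B)$, and put $a_I=\sum_{p\in I}a_p$. Then*
$$\begin{aligned}(H_1\cdot K)N_{B,l}={}&\sum_{B_1+B_2=B}\ \sum_{\substack{I=\bar I\\|I|=\ell(B_1)}}H_1(B_1)\big(a_I-K(B_1)\big)N_{B_1,l_1}N_{B_2,l-1-l_1}\\&+\sum\nolimits_{\mathbb C}\ \sum_{\substack{I\cap\bar I=\emptyset\\|I|=\ell'}}(B_0\cdot B')H_1(B')\big(a_I-K(B')\big)N^X_{B'}N_{B_0,l-1-\ell'}\\&-\delta_{k,1}\,2^{l-3}H_1(B)\,a_{p_1}\sum_{\mathfrak dB'=B}N^X_{B'} .\end{aligned}$$
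*Here $l_1$ is the number of conjugate pairs in $I$, and $p_1$ is the real point when $k=1$.*

*Proof.* Apply Theorem 2 with $G$ the pullback of $H_1$. Take $H$ equal to $K$ on $H_2(X)$, with $H(E_p)=a_p$. Then $H$ is anti-invariant, $H(A)=0$, $G\cdot H=H_1\cdot K$, and
$$-H(B'-E_I)=a_I-K(B').$$
The classes $\varepsilon=E_p$ do not contribute, since $G(E_p)=0$. So we may assume that $\varepsilon$ has multiplicities $m_p\ge0$.

If $n_\varepsilon n_{A-\varepsilon}\ne0$, then also $1-m_p\ge0$. Hence $\varepsilon=B_1-E_I$ with $I=\bar I$. These classes give the first line.

If $n_{A-\mathfrak d\varepsilon}\ne0$ and $A-\mathfrak d\varepsilon$ is not one of the $E_p$, then $1-m_p-m_{\bar p}\ge0$. Hence $\varepsilon=B'-E_I$ with $I\cap\bar I=\emptyset$, and $(A-\mathfrak d\varepsilon)\cdot\varepsilon=B_0\cdot B'$. These classes give the second line.

Finally suppose $A-\mathfrak d\varepsilon=E_{p_1}$ with $p_1$ real. Then $m_{p_1}=1$, and $m_p+m_{\bar p}=1$ for every other $p$. This forces $k=1$ and $\varepsilon=B'-E_I$, where $\mathfrak dB'=B$ and $I$ consists of $p_1$ and one point from each pair. There are $2^{l-1}$ such sets. For each of them,
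$$H_1(B')=\tfrac12H_1(B),\qquad a_I-K(B')=\tfrac12a_{p_1},\qquad E_{p_1}\cdot\varepsilon=1,\qquad n_{E_{p_1}}=-1 .$$
This gives the third line. ∎

### 7.2 Three choices of weights

Note that $K(B)=K(B_0)+2K(B')$ in the second line of Proposition 8, and that this line has $2^{\ell'}\binom{l-1}{\ell'}$ sets $I$ for each $B'$.

**Relation (i).** Take $K=H_2$ and put the whole weight $H_2(B)$ on one real point $p_1$.

In the first line, $\binom{l-1}{l_1}\binom{k-1}{k_1-1}$ sets contain $p_1$, and for these $a_I-K(B_1)=H_2(B_2)$. For the other $\binom{l-1}{l_1}\binom{k-1}{k_1}$ sets this factor is $-H_2(B_1)$. In the second line $a_I=0$ always. Together with the third line, this is (i).

**Relation (ii).** Take $K=H_2$ and put weight $\frac12H_2(B)$ on each point of one conjugate pair. The third line vanishes.

In the second line, $2^{\ell'}\binom{l-2}{\ell'-1}$ sets meet this pair and have factor $\frac12H_2(B_0)$. The other $2^{\ell'}\binom{l-2}{\ell'}$ sets have factor $-H_2(B')$.

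In the first line, the sets that avoid the pair give
$$-\binom{l-2}{l_1}\binom k{k_1}H_1(B_1)H_2(B_1)\,N_{B_1,l_1}N_{B_2,l_2+1},\qquad l_1+l_2=l-2 .$$
For the sets that contain the pair, exchange the names of $B_1$ and $B_2$ and count the complements $\mathbf p\setminus I$. A complement has $l_1$ pairs and $k_1-1$ real points, so these sets give
$$\binom{l-2}{l_1}\binom k{k_1-1}H_1(B_2)H_2(B_1)\,N_{B_1,l_1}N_{B_2,l_2+1}.$$
The total is (ii).

**Relation (iii).** Take $K=H_3(B)H_2-H_2(B)H_3$ and all weights zero. Then
$$-K(B_1)=H_3(B_1)H_2(B_2)-H_2(B_1)H_3(B_2),$$
$$-K(B')=H_2(B_0)H_3(B')-H_3(B_0)H_2(B').$$
The first line has $\binom{l-1}{l_1}\binom k{k_1}$ sets for each $l_1$, and the third line vanishes. This is (iii), and Theorem 1 is proved. ∎

**Remark 9 (Welschinger's signs).** Replacing $q$ by $q+2\eta$, with $\eta\in H^1(L;\mathbb Z/2)$, multiplies $s(C)$ by $(-1)^{\eta([\mathbb RC])}$. By independence of characters, Theorem 1 therefore holds with real classes refined to pairs $(B,b)$. Here $b=[\mathbb RC]$, and $\mathfrak dB'$ is given $b=0$.

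On the pairs that occur, $i^{B^2-q(b)}$ is multiplicative, because $B_1\cdot B_2\equiv b_1\cdot b_2\pmod 2$. Substituting (2) gives the three relations for the counts with signs $\mathrm w$, with only two changes:

* each term of $\sum_{\mathbb C}$ is multiplied by $-(-1)^{\ell'+(\mathfrak dB')^2/2}$;
* the first term of (i) is multiplied by $-(-1)^{l+B^2/2}$.

The first two relations are then exactly [CZ2, Theorem 1].

## References

[CH] L. Caporaso, J. Harris, *Enumerating rational curves: the rational fibration method*, Compositio Math. 113 (1998).

[Ch] X. Chen, *Steenrod pseudocycles, lifted cobordisms, and Solomon's relations for Welschinger's invariants*, arXiv:1809.08919.

[CZ1] X. Chen, A. Zinger, *Spin/Pin-Structures and Real Enumerative Geometry*, World Scientific; arXiv:1905.11316. Theorem number as cited in [CZ2].

[CZ2] X. Chen, A. Zinger, *WDVV-type relations for Welschinger's invariants: applications*, arXiv:1809.08938.

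[FK] S. Finashin, V. Kharlamov, *On wall-crossing invariance of certain sums of Welschinger numbers*, arXiv:2203.10503.

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves*, arXiv:1603.07026.

[GP] L. Göttsche, R. Pandharipande, *The quantum cohomology of blow-ups of $\mathbb P^2$ and enumerative geometry*, J. Differential Geom. 48 (1998).

[GZ] P. Georgieva, A. Zinger, *Enumeration of real curves in $\mathbb{CP}^{2n-1}$ and a WDVV relation for real Gromov–Witten invariants*, Duke Math. J. 166 (2017).

[HH] A. Hirschi, K. Hugtenburg, *Open Gromov–Witten invariants in genus zero and Lagrangian cobordisms*, arXiv:2605.27122.

[HLS] H. Hofer, V. Lizan, J.-C. Sikorav, *On genericity for holomorphic curves in four-dimensional almost-complex manifolds*, J. Geom. Anal. 7 (1997).

[HS] A. Horev, J. Solomon, *The open Gromov–Witten–Welschinger theory of blowups of the projective plane*, arXiv:1210.4034.

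[IS] S. Ivashkovich, V. Shevchishin, *Structure of the moduli space in a neighborhood of a cusp-curve and meromorphic hulls*, Invent. Math. 136 (1999).

[Ko] E. Kosloff, *Open WDVV equations for non-commutative families of bounding cochains*, arXiv:2610.13209.

[KT] R. Kirby, L. Taylor, *Pin structures on low-dimensional manifolds*, in Geometry of Low-Dimensional Manifolds 2, Cambridge University Press, 1990.

[MS] D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[Pa] J. Pardon, *An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves*, Geom. Topol. 20 (2016).

[So1] J. Solomon, *Intersection theory on the moduli space of holomorphic curves with Lagrangian boundary conditions*, arXiv:math/0606429.

[So2] J. Solomon, *A differential equation for the open Gromov–Witten potential*, unpublished note, 2007.

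[ST] J. Solomon, S. Tukachinsky, *Relative quantum cohomology*, arXiv:1906.04795.

[We] J.-Y. Welschinger, *Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry*, Invent. Math. 162 (2005).

[Zi] A. Zinger, *Real topological recursions and WDVV relations*, arXiv:2003.05860.
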